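\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\gL{\Lambda}
\newcommand\be{\mathbf e}
\newcommand\bd{\mathbf d}
\newcommand\bp{\mathbf p}
\newcommand\bu{\mathbf u}
\newcommand\GLX{\gL_{\be}}
\newcommand\ddd{\mathsf d}
\newcommand\dd{\,\mathrm d}
\newcommand\bbN{\mathbb N}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\cooq{C[0,\infty]}
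\newcommand\dooq{D[0,\infty]}
\newcommand\GW{Galton--Watson}
\newcommand\Holder{H\"older}

\title[The distance profile and its derivative]
{The distance profile of random trees with given degrees, and its derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60C05; 05C05; 60F17; 60J80}

\begin{document}

\begin{abstract}
Berzunza Ojeda and Janson proved that the distance profile of a critical
conditioned \GW{} tree with finite offspring variance converges uniformly
after rescaling. We show that its discrete derivative converges uniformly too,
with no further moment assumption. The limiting profile is continuously
differentiable on $[0,\infty)$, and its derivative is \Holder{} continuous of
every order less than $1/2$, but not of order $1/2$. We also prove convergence
of the profile and its derivative for offspring distributions attracted to a
stable law of index $\alpha\in(1,2]$; for $\alpha<2$ the limit is Lipschitz but
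not continuously differentiable. This answers several questions of those
authors.

The results are derived from two theorems on uniformly random trees with a
given degree sequence. The first bounds all moments of the Lipschitz constant
of the profile, to the correct order, for every degree sequence. The second is
a limit theorem for the profile and its derivative, valid whenever the number
of leaves tends to infinity and no degree is of the order of the size.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

The \emph{distance profile} $\gL_T(k)$ of a finite tree $T$ counts the ordered
pairs of vertices at distance $k$. (Section~\ref{Snot} contains the remaining
definitions.) For conditioned \GW{} trees, its mean was estimated by Devroye
and Janson \cite{DJ}. Its scaling limit was found by Berzunza Ojeda and Janson
\cite{BJ}, as a counterpart of the theorem of Drmota and Gittenberger \cite{DG}
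and Kersting \cite{Kersting} on the height profile.

\begin{theorem}[Berzunza Ojeda and Janson \cite{BJ}]\label{T0}
Let $\gL_n$ be the distance profile of a \GW{} tree conditioned to have $n$
vertices, whose offspring distribution has mean $1$ and variance
$\sigma^2\in(0,\infty)$. Then
\begin{equation}\label{t0}
n^{-3/2}\gL_n\bigl(xn^{1/2}\bigr)\dto\frac\sigma2\GLX\Bigl(\frac\sigma2x\Bigr)
\qquad\text{in }\cooq,
\end{equation}
where $\GLX$ is the density of the distance between two random points of the
tree coded by a standard Brownian excursion $\be$.
\end{theorem}

It is also shown in \cite{BJ} that $\GLX$ is a.e.\ differentiable and
\Holder{} continuous of every order less than $1$. That paper asks whether
$\GLX$ is Lipschitz or continuously differentiable (Problem 15.12), whether the
rescaled discrete profiles are uniformly Lipschitz (Problem 15.19), and what
happens in the stable case (Problem 16.4). We answer these questions. Write
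\[
\Delta\gL(k):=\gL(k+1)-\gL(k).
\]
Our first result says that \eqref{t0} may be differentiated.

\begin{theorem}\label{T1}
The function $\GLX$ is a.s.\ continuously differentiable on $[0,\infty)$. Under
the assumptions of Theorem~\ref{T0}, and jointly with \eqref{t0},
\begin{equation}\label{t1}
n^{-1}\Delta\gL_n\bigl(1+\floor{xn^{1/2}}\bigr)\dto
\frac{\sigma^2}4\GLX'\Bigl(\frac\sigma2x\Bigr)\qquad\text{in }\dooq .
\end{equation}
Moreover, for every $r>0$,
\begin{equation}\label{t1b}
\E\max_{k\ge0}|\Delta\gL_n(k)|^r\le C_rn^r .
\end{equation}
\end{theorem}

Since the limit is continuous, \eqref{t1} is a statement about uniform
convergence. The next theorem gives the exact \Holder{} regularity of the limit.
In particular, no analogue of \eqref{t1} holds for the second derivative.

\begin{theorem}\label{TH}
Almost surely, $\GLX'(0)=4$, and $\GLX'$ is \Holder{} continuous on
$[0,\infty)$ of every order less than $1/2$, but is not \Holder{} continuous of
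order $1/2$ on any interval $[0,A]$. For every fixed $x>0$, as
$\delta\searrow0$,
\begin{equation}\label{th}
\delta^{-1/2}\bigl(\GLX'(x+\delta t)-\GLX'(x)\bigr)\dto\sqrt{32\GLX(x)}\,B(t)
\qquad\text{in }C[0,1],
\end{equation}
where $B$ is a standard Brownian motion independent of $\be$.
\end{theorem}

For infinite variance, we have the following.

\begin{theorem}\label{TS}
Let $\gL_n$ be the distance profile of a \GW{} tree conditioned to have $n$
vertices, whose offspring distribution $\bp$ has mean $1$ and span $1$. Suppose
that i.i.d.\ variables $\xi_i$ with law $\bp$ satisfy
$B_n^{-1}\sum_{i=1}^n(\xi_i-1)\dto S$, where
$\E e^{-\lambda S}=e^{\lambda^\alpha}$ and $1<\alpha\le2$. Then the distance
between two random points of the $\alpha$-stable tree a.s.\ has a Lipschitz
density $\gL_{(\alpha)}$, with a right derivative $\gL_{(\alpha)}'\in\dooq$, and
\begin{equation}\label{ts}
\Bigl(\frac{\gL_n(xn/B_n)}{nB_n},\
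\frac{\Delta\gL_n(1+\floor{xn/B_n})}{B_n^2}\Bigr)
\dto\bigl(\gL_{(\alpha)}(x),\gL_{(\alpha)}'(x)\bigr)
\end{equation}
in $\cooq\times\dooq$. A.s., $\gL_{(\alpha)}'$ is continuous if $\alpha=2$, and
has infinitely many jumps if $\alpha<2$.
\end{theorem}

We prove these results by conditioning on the degrees. A \emph{degree sequence}
is a sequence $\bd=(d_1,\dots,d_n)$ of positive integers with sum $2n-2$. Let
$T_\bd$ be a uniformly random tree on $[n]=\{1,\dots,n\}$ in which each $v$ has
degree $d_v$, and let $\gL_\bd$ be its distance profile. Put
\begin{equation}\label{bh}
b:=\Bigl(\sum_{v=1}^n(d_v-2)^2\Bigr)^{1/2},\qquad h:=n/b .
\end{equation}

\begin{theorem}\label{TB}
For every $r>0$ there is a constant $C_r$ such that, for every degree sequence
$\bd$,
\begin{equation}\label{tb}
\E\max_{k\ge1}|\Delta\gL_\bd(k)|^r\le C_rb^{2r}.
\end{equation}
\end{theorem}

The order is best possible, since $\Delta\gL_\bd(1)=b^2-4$. Define
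\begin{equation}\label{XY}
Y_\bd(x):=\frac{\gL_\bd(xh)}{nb},\qquad
X_\bd(x):=\frac{\Delta\gL_\bd(1+\floor{xh})}{b^2},\qquad x\ge0.
\end{equation}
Let $\Theta$ be the set of sequences $\theta_1\ge\theta_2\ge\dots\ge0$ with
$\sum_i\theta_i^2\le1$; it is compact in the product topology. Let
$\theta(\bd)\in\Theta$ consist of the numbers $(d_v-2)_+/b$ in decreasing
order, followed by zeros. Each $\theta\in\Theta$ defines an inhomogeneous
continuum random tree (ICRT) and a random distribution $\nu_\theta$ of
distances in it; see Section~\ref{SSCRT}.

\begin{theorem}\label{TD}
For every $\theta\in\Theta$, the measure $\nu_\theta$ a.s.\ has a Lipschitz
density $\gL_\theta$ with a right derivative $\gL'_\theta\in\dooq$, and the
following hold.
\begin{enumerate}
\item[(i)] Consider degree sequences $\bd$ such that the number of leaves tends
to infinity, $\max_vd_v=o(n)$, and $\theta(\bd)\to\theta$. Then
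\begin{equation}\label{td}
(Y_\bd,X_\bd)\dto(\gL_\theta,\gL_\theta')\qquad\text{in }\cooq\times\dooq .
\end{equation}
\item[(ii)] A.s., $\gL_\theta(0)=0$, $\gL'_\theta(0)=1$, and the jumps of
$\gL_\theta'$, counted with multiplicity, are exactly the non-zero numbers
among $2\theta_i\theta_j$, $i<j$. In particular, $\gL_\theta$ is continuously
differentiable on $[0,\infty)$ if and only if $\theta_2=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The assumption $\theta(\bd)\to\theta$ always holds along a subsequence. The
other two assumptions in (i) exclude only degenerate cases. With boundedly many
leaves, $T_\bd$ is a subdivision of a tree of bounded size. With a degree of
order $n$, the scale $h$ is bounded. In particular, Theorem~\ref{TD} applies to
\emph{every} non-trivial critical offspring distribution; see
Corollary~\ref{Ccrit}.
\end{remark}

\begin{remark}
The ICRT was introduced by Camarri and Pitman \cite{CP} and Aldous and Pitman
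\cite{AP}. Blanc-Renaudie \cite{BR} proved that the distances between finitely
many random vertices of $T_\bd$ converge to those of the ICRT. This is the
integrated form of \eqref{td}, restated as Lemma~\ref{LW} below; what is new in
Theorem~\ref{TD} is the local behaviour. The \emph{height} profile of trees
with given degrees was studied by Angtuncio and Uribe Bravo \cite{AU}, under an
integrability condition on the limit.

Theorem~\ref{TH} has a precedent for the density of the integrated
super-Brownian excursion. Chapuy and Marckert \cite{CM}, proving a conjecture of
Bousquet-M\'elou and Janson \cite{BMJ}, showed that this density has a
derivative with \Holder{} exponent $1/2$, also by means of moment estimates in
a discrete model.
\end{remark}

The proofs start from an identity which expresses the second difference of
$\gL_T$ as a quadratic form in the numbers $d_v-2$ (Section~\ref{Sdeg}). These
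numbers have sum $-2$. In Section~\ref{Smark} we show that this produces enough
cancellation to bound every moment of the quadratic form in terms of $b$ alone;
this is the main step. Section~\ref{Smom} deduces Theorem~\ref{TB} and
tightness. The limit is identified in Section~\ref{Sweak}, and Theorem~\ref{TD}
is proved in Section~\ref{SD}. We treat \GW{} trees in Section~\ref{SGW} and
prove Theorem~\ref{TH} in Section~\ref{SH}. Section~\ref{Sfurther} contains
some complements.

\section{Some notation}\label{Snot}

We write $\bbN=\{1,2,\dots\}$ and $(x)_k=x(x-1)\cdots(x-k+1)$. A starred sum
$\sum^*$ is over distinct indices. Constants $C$ may depend on the order of the
moment considered, on the number of marked vertices and, in statements about
\GW{} trees, on the offspring distribution. They never depend on $\bd$ or $n$.
Limits may be taken along a subsequence of sizes $n$, and for \GW{} trees we
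consider only sizes that have positive probability.

\subsection{Profiles and degrees}
The graph distance is denoted by $\ddd(u,v)$. Thus
$\gL_T(k)=|\{(u,v):\ddd(u,v)=k\}|$, and we interpolate linearly between the
integers. For a degree sequence $\bd$, put
\begin{equation}\label{aw}
a_v:=d_v-2,\qquad w_v:=d_v-1,\qquad N:=n-2,\qquad \rho:=\max_v|a_v|/b\le1 .
\end{equation}
Then
\begin{equation}\label{sums}
\sum_va_v=-2,\qquad\sum_vw_v=N,\qquad\sum_vw_va_v=b^2-2 .
\end{equation}
If $n_1$ is the number of leaves, then $\sum_v(a_v)_+=n_1-2$, and hence
\begin{equation}\label{bn}
n_1\le b^2\le n_1+(n_1-2)^2\le n_1^2,\qquad
\max_va_v^2\le b^2\le2n\max_v|a_v| .
\end{equation}
So $h\ge1$, and the first two assumptions of Theorem~\ref{TD}(i) say precisely
that $b\to\infty$ and $h\to\infty$.

\subsection{Continuum trees}\label{SSCRT}
A continuous function $g\ge0$ on $[0,1]$ with $g(0)=g(1)=0$ codes a real tree
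through the pseudometric $\ddd(s,t;g)=g(s)+g(t)-2\min_{[s,t]}g$, $s\le t$. The
distribution of the distance between two random points of this tree is the
image of Lebesgue measure on $[0,1]^2$ under $\ddd(\cdot,\cdot\,;g)$. For
$g=\be$ its density is $\GLX$. The $\alpha$-stable tree is coded by the
normalized excursion $H^{\mathrm{exc}}$ of the height process with branching
mechanism $\lambda^\alpha$; see \cite{Duquesne}.

Let $\theta\in\Theta$ and $\theta_0:=(1-\sum_{i\ge1}\theta_i^2)^{1/2}$. Take a
Poisson process on $\{(y,z):0<z<y\}$ with intensity $\theta_0^2\dd y\dd z$.
Independently for each $i\ge1$ with $\theta_i>0$, take a Poisson process
$\eta_{i,1}<\eta_{i,2}<\cdots$ of rate $\theta_i$, and add the points
$(\eta_{i,j},\eta_{i,1})$, $j\ge2$. List all the points as $(y_j,z_j)$, with
$0=:y_0<y_1<y_2<\cdots$. The ICRT is obtained from the segment $[0,y_1]$ by
gluing, for $j=1,2,\dots$, the left end of $(y_j,y_{j+1}]$ to the point $z_j$.
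Denote its metric by $\ddd_\theta$.

The sequence $\ddd_\theta(y_{2i-1},y_{2i})$, $i\ge1$, is exchangeable (this
also follows from Lemma~\ref{LW}). We define $\nu_\theta$ as its de Finetti
measure, that is, as the a.s.\ limit of its empirical distributions. For
$\theta=0$, this is Aldous's construction of the tree coded by $2\be$
\cite{Aldous}, so we may take
\begin{equation}\label{L0}
\gL_0(x)=\tfrac12\GLX(x/2).
\end{equation}

Every $\theta\in\Theta$ is the limit of degree sequences as in
Theorem~\ref{TD}(i). Indeed, take $a_i=\floor{M\theta_i}$ for $i\le M$, a
further $\floor{\theta_0^2M^2/2}$ vertices of degree $3$ and $M^2$ vertices of
degree $2$, and the required number of leaves. As $M\to\infty$ we get $b\sim M$
and $n\ge M^2$.

\subsection{The spaces $\cooq$ and $\dooq$}
These are the images of $C[0,1]$ and of the Skorokhod space $D[0,1]$ under an
increasing homeomorphism of $[0,1]$ onto $[0,\infty]$. The functions in
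\eqref{XY} have compact support and are given the value $0$ at $\infty$.

\section{Trees with given degrees}\label{Sdeg}

For $k\in\bbN$ and a set $I$ of real numbers, define
\begin{equation}\label{Q}
Q(k):=\sum_{(u,v):\,\ddd(u,v)=k}a_ua_v,\qquad Q(I):=\sum_{k\in I\cap\bbN}Q(k).
\end{equation}
The following identity is a form of the relations between the Hosoya and
Schultz polynomials of a tree found by Gutman \cite{Gutman}.

\begin{lemma}\label{LQ}
In every tree, $\gL(k+2)-2\gL(k+1)+\gL(k)=Q(k)$ for $k\ge1$. Consequently,
\begin{equation}\label{XQ}
X_\bd(x)=-b^{-2}Q\bigl((xh,\infty)\bigr),\qquad X_\bd(0)=1-4b^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
A path of length $k\ge1$ from $u$ to $v$ can be prolonged by one edge in $w_u$
ways at $u$ and, independently, in $w_v$ ways at $v$. Summing over the pairs at
distance $k$, we get $\gL(k+1)=\sum w_u=\sum w_v$ and $\gL(k+2)=\sum w_uw_v$.
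Since $a_ua_v=w_uw_v-w_u-w_v+1$, the first claim follows. Summation gives
$\Delta\gL(k)=-Q([k,\infty))$ for $k\ge1$. Finally,
$Q(\bbN)=\sum_{u\ne v}a_ua_v=4-b^2$.
\end{proof}

Next we record a standard consequence of the formula $N!/\prod_vw_v!$ for the
number of trees with degree sequence $\bd$.

\begin{lemma}\label{LS}
Let $S$ be a tree on a $k$-element subset of $[n]$, where $2\le k\le n-1$, with
degrees $d_S(v)$. Then
\begin{equation}\label{ls}
\P(S\subseteq T_\bd)=\frac{2+\sum_{v\in S}a_v}{(N)_{k-1}}
\prod_{v\in S}(w_v)_{d_S(v)-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $s:=\sum_{v\in S}(d_v-d_S(v))=2+\sum_{v\in S}a_v$. Both sides vanish if
some $d_S(v)>d_v$, or if $s=0$. Otherwise, contract $S$ to one vertex of degree
$s$. There are $(n-k-1)!/\bigl((s-1)!\prod_{v\notin S}w_v!\bigr)$ contracted
trees. In each of them, the $s$ edges at the new vertex can be distributed among
the vertices of $S$ in $s!/\prod_{v\in S}(d_v-d_S(v))!$ ways. Multiply, and
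divide by $N!/\prod_vw_v!$.
\end{proof}

Let $A_1\cdots A_N$ be a uniformly random word in which each letter $v$ occurs
$w_v$ times. Note that $a_v\ge0$ for every letter that occurs. For integers
$q\ge0$ and $0\le j\le N$, define
\begin{align}
\Gamma_q(j)&:=\frac1{(N)_j}\sideset{}{^*}\sum_{v_1,\dots,v_j}
w_{v_1}\cdots w_{v_j}\Bigl(b+\sum_{i=1}^ja_{v_i}\Bigr)^q\label{Gamma}\\
&\phantom{:}=\E\Bigl[\Bigl(b+\sum_{i=1}^ja_{A_i}\Bigr)^q;\
A_1,\dots,A_j\text{ are distinct}\Bigr].\notag
\end{align}

\begin{lemma}\label{LG}
If $b\ge2$, then $\Gamma_q(j)\le C_qb^q(1-j/N)^{b/16}$.
\end{lemma}

\begin{proof}
Put $t:=j/N$. Keep each of the $N$ letters independently with probability $t$,
and let $K$ be the number kept. The probability that the kept letters are
distinct is
\[
\E\Gamma_0(K)=\Pi(t):=\prod_{v:\,a_v>0}(1-t)^{a_v}(1+a_vt).
\]
The function $\Gamma_0$ is non-increasing, and $\P(K\le j)\ge\frac12$ because
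an integer mean of a binomial distribution is also a median. Hence
$\Gamma_0(j)\le2\Pi(t)$. For $1/b\le t<1$, by \eqref{sums} and $a_v\le b$,
\[
-\frac{\mathrm d}{\mathrm dt}\log\Pi(t)
=\frac t{1-t}\sum_{v:\,a_v>0}\frac{w_va_v}{1+a_vt}
\ge\frac{t(b^2-2)}{(1-t)(1+bt)}\ge\frac b{4(1-t)} .
\]
Since $\Pi\le1$ and $(1-1/b)^b\ge\frac14$, it follows that
$\Pi(t)\le\sqrt2(1-t)^{b/4}$ on all of $[0,1]$. Thus
\begin{equation}\label{g0}
\Gamma_0(j)\le3(1-t)^{b/4}.
\end{equation}

Let $Z:=b^{-1}\sum_{i\le j}a_{A_i}\ge0$. By Hoeffding's comparison
\cite[Theorem 4]{Hoeffding}, the expectation of a convex function of $Z$ can
only increase if the letters are sampled with replacement. Since $e^x\le1+2x$
on $[0,1]$,
\[
\E e^Z\le\Bigl(1+\frac2{Nb}\sum_vw_va_v\Bigr)^j\le e^{2tb},
\]
and so $\E(1+Z)^{2q}\le C_q(1+tb)^{2q}$. By \eqref{g0} and the Cauchy--Schwarz
inequality, $\Gamma_q(j)\le C_qb^q(1+tb)^q(1-t)^{b/8}$. Finally,
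$(1+tb)^q(1-t)^{b/16}\le(1+tb)^qe^{-tb/16}\le C_q$.
\end{proof}

\section{Mark several vertices}\label{Smark}

Let $\bu=(u_1,\dots,u_q)\in[n]^q$, with entries not all equal, and let $T[\bu]$
be the subtree of $T=T_\bd$ spanned by them. Put the mark $i$ on $u_i$, suppress
the unmarked vertices of degree $2$ in $T[\bu]$, and forget the labels in
$[n]$. The result is the \emph{shape} $\tau$ of $T[\bu]$. It is a tree carrying
the marks $1,\dots,q$, in which every vertex of degree at most $2$ has at least
one mark.

For given $q$ there are finitely many shapes, and each has fewer than $2q$
edges. A shape has no non-trivial automorphism preserving the marks, because
all its leaves are marked. Each edge $e$ of $\tau$ corresponds to a path in $T$
of some length $\ell_e\in\bbN$. We write $\ell=(\ell_e)_e$ and
$|\ell|=\sum_e\ell_e$.

For a vertex $z$ of $\tau$ with $\mu(z)$ marks, let
\[
g(z):=\mu(z)+\deg(z)-1,\qquad\text{and put}\qquad
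\kappa(\tau):=\sum_z\bigl(g(z)-2\bigr)_+ .
\]
We have $g(z)\ge1$, with equality exactly when $z$ is a leaf with a single
mark. Define
\[
G(\tau,\ell):=\E\sum_{\bu\in[n]^q}a_{u_1}\cdots a_{u_q}\,
\mathbf 1\{T[\bu]\text{ has shape $\tau$ and lengths $\ell$}\}.
\]
The expectation of a product of variables $Q(I)$ is a sum of such terms. The
next lemma is our main estimate.

\begin{lemma}\label{LK}
Suppose that $b\ge64q$. If $\tau$ has $m$ edges, then
\begin{equation}\label{lk}
|G(\tau,\ell)|\le C_q\,b^q\rho^{\kappa(\tau)}h^{-m}e^{-|\ell|/(32h)} .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bn}, $T$ has at least $b>q$ leaves, so $T[\bu]\ne T$. We may therefore
assume that $|\ell|\le N$.

Subdivide each edge $e$ of $\tau$ into $\ell_e$ edges. This gives a tree $\tau'$
with $|\ell|+1$ vertices, which we divide into three classes:
\begin{itemize}
\item $Z_0$ consists of the $j:=|\ell|-m$ new vertices, which have no marks;
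\item $Z_1$ consists of the vertices of $\tau$ with $g(z)=1$, say $r$ in number;
\item $Z_2$ consists of the vertices of $\tau$ with $g(z)\ge2$.
\end{itemize}
The possible values of $(\bu,T[\bu])$ with shape $\tau$ and lengths $\ell$
correspond bijectively to the labellings $(v_z)$ of $\tau'$ by distinct
elements of $[n]$. If $S$ is the labelled tree, then $T[\bu]=S$ if and only if
$S\subseteq T$. Hence Lemma~\ref{LS} yields
\begin{equation}\label{lk1}
G(\tau,\ell)=\frac1{(N)_{|\ell|}}\sideset{}{^*}\sum_{(v_z)}
\Bigl(2+\sum_za_{v_z}\Bigr)\prod_{z\in Z_0}w_{v_z}\prod_{z\in Z_1}a_{v_z}
\prod_{z\in Z_2}a_{v_z}^{\mu(z)}(w_{v_z})_{\deg(z)-1}.
\end{equation}

We first sum over the labels of $Z_1$, \emph{before} taking absolute values.
Fix the other labels, let $W$ be the set they form, and put
$s:=2+\sum_{v\in W}a_v$. The sum in question is
\[
\Sigma:=\sideset{}{^*}\sum_{x_1,\dots,x_r\notin W}
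\Bigl(s+\sum_{i=1}^ra_{x_i}\Bigr)\prod_{i=1}^ra_{x_i}.
\]
Let $P_i:=\sum_{v\notin W}a_v^i$. Then $|P_i|\le b^i$ for $i\ge2$, while
$P_1=-s$ by \eqref{sums}. By inclusion--exclusion, $\Sigma$ is a linear
combination, with coefficients depending only on $r$, of products
$P_{i_1}P_{i_2}\cdots$ with $i_1+i_2+\dots=r+1$. Thus
$|\Sigma|\le C(b+|s|)^{r+1}$. Only labellings with $a_{v_z}\ge0$ for all
$z\in Z_0$ contribute to \eqref{lk1}, and $Z_2$ contributes at most $2qb$ to
$|s|$. Consequently,
\begin{equation}\label{lk2}
|\Sigma|\le C\Bigl(b+\sum_{z\in Z_0}a_{v_z}\Bigr)^{r+1}.
\end{equation}

Next let $z\in Z_2$. For every $v$,
\[
\bigl|a_v^{\mu(z)}(w_v)_{\deg(z)-1}\bigr|\le2|a_v|^{g(z)} .
\]
This is trivial if $\deg(z)=1$. If $\deg(z)\ge2$, then the left-hand side
vanishes for $a_v=-1$. It vanishes also for $a_v=0$, because $\mu(z)\ge1$ or
$\deg(z)\ge3$. For $a_v\ge1$ we have
$0\le(a_v+1)_{\deg(z)-1}\le2a_v^{\deg(z)-1}$. Since $g(z)\ge2$, summation over
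$v$ gives
\begin{equation}\label{lk3}
\sum_v\bigl|a_v^{\mu(z)}(w_v)_{\deg(z)-1}\bigr|\le2b^{g(z)}\rho^{g(z)-2}.
\end{equation}

Insert \eqref{lk2} in \eqref{lk1}, take absolute values, and let the labels of
$Z_2$ range freely. By \eqref{lk3} and \eqref{Gamma},
\[
|G(\tau,\ell)|\le C\frac{(N)_j}{(N)_{j+m}}\,\Gamma_{r+1}(j)\,
\rho^{\kappa(\tau)}\prod_{z\in Z_2}b^{g(z)} .
\]
We have $r+\sum_{z\in Z_2}g(z)=\sum_{z\in\tau}g(z)=q+2m-(m+1)$. Also
$(N-j)_m\ge C^{-1}(N-j)^m$, because $N-j\ge m$. Lemma~\ref{LG} therefore gives
\[
|G(\tau,\ell)|\le Cb^q\rho^{\kappa(\tau)}(b/N)^m(1-j/N)^{b/16-m}.
\]
Here $m\le2q\le b/32$ and $n/2\le N\le n$. Hence $b/N\le2/h$, and the last
factor is at most $e^{-j/(32h)}\le Ce^{-|\ell|/(32h)}$.
\end{proof}

\begin{lemma}\label{LR}
Suppose that $b\ge64q$. Let $f_1,\dots,f_r$ $(r\ge0)$ be linearly independent
linear forms in the variables $\ell_e$, and let $J_1,\dots,J_r$ be finite sets.
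Then
\[
\sum_{\ell:\,f_i(\ell)\in J_i\ \forall i}|G(\tau,\ell)|\,e^{|\ell|/(64h)}
\le C_q\,b^q\rho^{\kappa(\tau)}\prod_{i=1}^r\frac{|J_i|}h .
\]
\end{lemma}

\begin{proof}
Choose $r$ of the variables for which the corresponding minor of the forms is
non-zero. When the other $m-r$ variables are fixed, the chosen ones have at
most $\prod_i|J_i|$ admissible values. Apply \eqref{lk}, and sum over each of
the other variables using $h^{-1}\sum_{l\ge1}e^{-l/(64h)}\le64$.
\end{proof}

When $q$ is even, we let $\lambda_i(\ell)$ be the sum of $\ell_e$ over the path
in $\tau$ between the marks $2i-1$ and $2i$. Thus
$\lambda_i(\ell)=\ddd(u_{2i-1},u_{2i})\le|\ell|$. Two different non-empty paths
give linearly independent forms, because their coefficients are distinct
non-zero vectors of zeros and ones.

\section{Moments of the distance profile}\label{Smom}

For a set $I$ of real numbers, let
$\omega(I):=h^{-1}\sum_{k\in I\cap\bbN}e^{-k/(128h)}$. Since $h\ge1$,
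\begin{equation}\label{om}
\omega\bigl((xh,zh]\bigr)\le C\bigl(e^{-x/128}-e^{-z/128}\bigr)
\qquad\text{if }z-x\ge1/h\text{ or }x=0,
\end{equation}
where $z=\infty$ is allowed.

\begin{lemma}\label{LM}
Let $p\in\bbN$ and $b\ge512p$. If $I$ and $J$ are disjoint, then
\[
\E Q(I)^{4p}\le C_pb^{8p}\omega(I),\qquad
\E\bigl[Q(I)^{2p}Q(J)^{2p}\bigr]\le C_pb^{8p}\omega(I)\omega(J).
\]
\end{lemma}

\begin{proof}
We may assume that $I,J\subseteq\bbN$. Take $q=8p$. The second expectation is
the sum of $G(\tau,\ell)$ over all $(\tau,\ell)$ such that
$\lambda_i(\ell)\in I$ for $i\le2p$ and $\lambda_i(\ell)\in J$ for $i>2p$. In a
shape that contributes, the paths numbered $1$ and $4p$ are non-empty and
different. Fix $k\in I$ and $k'\in J$. If $\lambda_1(\ell)=k$ and
$\lambda_{4p}(\ell)=k'$, then $|\ell|\ge(k+k')/2$. By Lemma~\ref{LR} with
$r=2$, these terms contribute at most $Cb^{8p}h^{-2}e^{-(k+k')/(128h)}$. Now
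sum over $k$ and $k'$. The first bound follows in the same way with $r=1$.
\end{proof}

We use the following maximal inequality \cite[Theorem 10.1]{Billingsley}. Let
$S_0,\dots,S_M$ be random variables and $\omega_1,\dots,\omega_M\ge0$, and put
$m_{ijk}:=\min(|S_j-S_i|,|S_k-S_j|)$. If
$\P(m_{ijk}\ge y)\le y^{-4p}(\sum_{i<l\le k}\omega_l)^2$ for all $i\le j\le k$
and $y>0$, then
\begin{equation}\label{bill}
\P\Bigl(\max_{i\le j\le k}m_{ijk}\ge y\Bigr)
\le C_py^{-4p}\Bigl(\sum_l\omega_l\Bigr)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TB}]
Choose an integer $p>r/4$. If $b<512p$, then
$|\Delta\gL_\bd(k)|\le(\sum_v|a_v|)^2\le b^4\le C_pb^2$ for all $k\ge1$, and we
are done.

Otherwise, write $X=X_\bd$ and fix $A\ge0$. We have
\[
\sup_{x\ge A}|X(x)|\le|X(A)|+
\sup_{x\ge A}\min\bigl(|X(x)-X(A)|,\,|X(\infty)-X(x)|\bigr),
\]
since $X(\infty)=0$. By \eqref{XQ}, the increments of $X$ after $A$ are the
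variables $b^{-2}Q(k)$, $k>Ah$. Apply the first bound in Lemma~\ref{LM} to
$X(A)$. By the second bound and Markov's inequality, \eqref{bill} applies to
the last term. With \eqref{om}, this gives
\begin{equation}\label{tail}
\P\Bigl(\sup_{x\ge A}|X_\bd(x)|\ge y\Bigr)\le C_py^{-4p}e^{-A/128},\qquad y>0.
\end{equation}
The case $A=0$ yields \eqref{tb}.
\end{proof}

\begin{lemma}\label{LT}
The family of all $X_\bd$ with $b\ge512$ is tight in $\dooq$.
\end{lemma}

\begin{proof}
Put $t=1-e^{-x/128}$ and $Z(t):=X_\bd(x)$. For $0\le s\le t\le u\le1$, we claim
that
\begin{equation}\label{lt}
\E\bigl[(Z(t)-Z(s))^2(Z(u)-Z(t))^2\bigr]\le C(u-s)^2 .
\end{equation}
If the values of $x$ corresponding to $s$ and $u$ differ by less than $1/h$,
then one of the two increments vanishes. Otherwise, \eqref{lt} follows from
Lemma~\ref{LM} and \eqref{om}. The same results show that $\E(Z(\delta)-Z(0))^4$
and $\E(Z(1)-Z(1-\delta))^4$ are at most $C\delta$. Moreover, $Z(1-)=Z(1)$, and
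$\sup|Z|$ is tight by \eqref{tail}. These properties are the standard moment
criterion for tightness in $D[0,1]$; see
\cite[Theorem 12.4 and the proof of Theorem 13.5]{Billingsley}.
\end{proof}

The next lemma will identify the jumps of the limit.

\begin{lemma}\label{LJ}
Let $p\ge2$ be an integer and $b\ge256p$. Then
\[
\E\Bigl(\sum_{k\ge1}Q(k)^p-\sum_{u<v}(2a_ua_v)^p\Bigr)^2\le C_pb^{4p}h^{-1}.
\]
\end{lemma}

\begin{proof}
The quantity $\sum_kQ(k)^p$ is the sum of $a_{u_1}\cdots a_{u_{2p}}$ over all
$\bu$ for which the $p$ distances $\ddd(u_{2i-1},u_{2i})$ are equal and
positive. The terms in which all the sets $\{u_{2i-1},u_{2i}\}$ coincide have
sum $\sum_{u<v}(2a_ua_v)^p$. Remove them, and expand the square with $q=4p$.
For each shape that contributes, there is some $i\le p$ such that
$\lambda_i-\lambda_1$ is a non-zero form which vanishes at all contributing
$\ell$. Apply Lemma~\ref{LR} with $r=1$ and $J_1=\{0\}$.
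\end{proof}

\section{Distance profile, weak convergence}\label{Sweak}

Let $\nu_\bd:=n^{-2}\sum_{u,v}\delta_{\ddd(u,v)/h}$. The following result is
essentially due to Blanc-Renaudie \cite{BR}. We include a proof, since we need
it for all $\theta\in\Theta$ and in the unrooted setting. As in \cite{BR}, it
combines the coding of Foata and Fuchs \cite{FF} with a Poisson approximation
that goes back to \cite{CP}.

\begin{lemma}\label{LW}
Under the assumptions of Theorem~\ref{TD}(i), let $U_0,U_1,\dots$ be
independent uniformly random vertices. Then, for every $m\ge1$,
\begin{equation}\label{lw}
\bigl(h^{-1}\ddd(U_i,U_j)\bigr)_{i,j\le m}\dto
\bigl(\ddd_\theta(y_i,y_j)\bigr)_{i,j\le m}.
\end{equation}
Consequently, $\nu_\bd\dto\nu_\theta$.
\end{lemma}

\begin{proof}
In the word $A_1\cdots A_N$ of Section~\ref{Sdeg}, let $R_1<R_2<\cdots$ be the
positions of the letters that have occurred earlier. Let $F_j$ be the first
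position of the letter $A_{R_j}$. We first show that
\begin{equation}\label{lw1}
h^{-1}(R_j,F_j)_{j\le m}\dto(y_j,z_j)_{j\le m}.
\end{equation}

Generate the word by giving the $N$ letters independent uniform times in
$[0,b]$. The number of letters with time at most $x$, divided by $h$, tends to
$x$ in probability, locally uniformly in $x$. So it suffices to prove
\eqref{lw1} with times in place of rescaled positions.

Number the vertices by decreasing degree. For each fixed $i$, the times of the
copies of $i$ converge to a Poisson process of rate $\theta_i$. If $M\to\infty$
slowly enough, then the pairs (time of a repetition, time of the first copy)
coming from the letters $i\le M$ converge to the points
$(\eta_{i,j},\eta_{i,1})$ of Section~\ref{SSCRT}, and
\[
\max_{v>M}w_v/b\to0,\qquad b^{-2}\sum_{v>M}w_v(w_v-1)\to\theta_0^2 .
\]
Fix $L>0$. The probability that some $v>M$ has three copies in $[0,L]$ is at
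most $\sum_{v>M}(w_v)_3(L/b)^3\to0$. The times $(y,z)$ of the second and first
copies of $v>M$ have density
\[
w_v(w_v-1)b^{-2}(1-y/b)^{w_v-2}=(1+o(1))\,w_v(w_v-1)b^{-2}
\]
on $0<z<y\le L$. Different letters are independent. By the Poisson limit
theorem for null arrays, these pairs converge to a Poisson process of intensity
$\theta_0^2\dd y\dd z$. This proves \eqref{lw1}.

Now fix distinct vertices $u_0,\dots,u_m$. Let $\mathcal E$ be the event that
$R_m$ exists and that no $u_i$ is among $A_1,\dots,A_{R_m}$. On $\mathcal E$,
let $S^*$ be the union of the paths
\[
u_0,A_1,\dots,A_{R_1-1},u_1\qquad\text{and}\qquad
A_{R_j},\dots,A_{R_{j+1}-1},u_{j+1},\quad1\le j<m .
\]
This is a tree with leaves $u_0,\dots,u_m$. The distances between its leaves
are given by the gluing construction of Section~\ref{SSCRT}, with $(R_j,F_j)$
in place of $(y_j,z_j)$.

Suppose that $S^*=S$, a tree with $k$ vertices. Then $R_m=k-1\le N$, and $S$
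determines $A_1\cdots A_{k-2}$, where each $v\in S$ occurs $d_S(v)-1$ times.
Moreover, $A_{k-1}$ is one of the remaining copies of a vertex of $S$. Hence, by
Lemma~\ref{LS},
\[
\P(\mathcal E,\,S^*=S)\le\frac{\prod_{v\in S}(w_v)_{d_S(v)-1}}{(N)_{k-2}}\cdot
\frac{\sum_{v\in S}(d_v-d_S(v))}{N-k+2}
=\P\bigl(T[u_0,\dots,u_m]=S\bigr).
\]
Thus the spanned tree can be coupled so as to equal $S^*$ on $\mathcal E$.

Take $u_i=U_i$, independent of the word. Since $R_m/h$ is tight and $h=o(n)$,
with probability tending to $1$ these vertices are distinct and $\mathcal E$
holds. The distances in the gluing construction are continuous functions of
$(y_j,z_j)_{j\le m}$ wherever no $z_j$ equals a $y_i$, and this holds a.s.\ in
the limit. So \eqref{lw} follows from \eqref{lw1}.

For bounded continuous $f$, \eqref{lw} gives
\[
\E\Bigl(\int f\dd\nu_\bd\Bigr)^p
=\E\prod_{i=1}^pf\bigl(\ddd(U_{2i-1},U_{2i})/h\bigr)
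\to\E\Bigl(\int f\dd\nu_\theta\Bigr)^p,\qquad p\in\bbN.
\]
Hence $\int f\dd\nu_\bd\dto\int f\dd\nu_\theta$ for each such $f$, which implies
$\nu_\bd\dto\nu_\theta$ \cite[Theorem 16.16]{Kallenberg}.
\end{proof}

\section{Distance profile of trees with given degrees}\label{SD}

\begin{proof}[Proof of Theorem~\ref{TD}]
Take degree sequences as in (i); they exist for every $\theta$ by
Section~\ref{SSCRT}. Then $b,h\to\infty$. By Lemma~\ref{LT}, every subsequence
has a further subsequence along which $X_\bd\dto X$ for some $X\in\dooq$. Put
$Y(x):=\int_0^xX$.

By \eqref{XY}, we have $Y_\bd(x+1/h)=Y_\bd(1/h)+\int_0^xX_\bd$, and
$0\le Y_\bd\le2/b$ on $[0,1/h]$. Therefore
\[
\sup_{x\ge0}\Bigl|Y_\bd(x)-\int_0^xX_\bd\Bigr|
\le\frac2b+\frac1h\sup|X_\bd|\pto0 .
\]
Integration is a continuous map from $\dooq$ to $C[0,A]$ for every finite $A$.
Furthermore, \eqref{tail} with $p=1$ gives $\E|X_\bd(x)|\le Ce^{-x/512}$, and by
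Fatou's lemma the same holds for $X$ and a.e.\ $x$. Thus the integrals over
$[A,\infty)$ are uniformly small for large $A$, and
\[
(Y_\bd,X_\bd)\dto(Y,X)\qquad\text{in }\cooq\times\dooq
\]
along the subsequence.

If $f$ is continuous with compact support, then
$\int fY_\bd\dd x-\int f\dd\nu_\bd\to0$ uniformly over the trees, because
$nbh=n^2$ and $h\to\infty$. By Lemma~\ref{LW}, the measure $Y(x)\dd x$ has the
same distribution as $\nu_\theta$. On the closed set of functions in $\dooq$
that vanish at $\infty-$ and $\infty$ and have a non-negative primitive, the map
$X\mapsto Y(x)\dd x$ is continuous for the vague topology and injective. It is
therefore a Borel isomorphism onto its image. (This way of identifying a limit
is the one used in \cite{BMJ,BJ}.)

It follows that $\nu_\theta$ a.s.\ has a density $\gL_\theta$ which is the
primitive of a function $\gL'_\theta\in\dooq$, and that $(Y,X)$ is distributed
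as $(\gL_\theta,\gL'_\theta)$, whatever the subsequence. This proves the first
assertion and (i). Also $\gL_\theta(0)=0$, and $\gL'_\theta(0)=1$ by
\eqref{XQ}.

It remains to find the jumps. Let $V_p(f)$ be the sum of the $p$th powers of
the jumps of $f$, so that $V_p(X_\bd)=b^{-2p}\sum_kQ(k)^p$. For $p\ge3$ we have
$b^{-p}\sum_va_v^p\to\sum_i\theta_i^p$, since $\sum_va_v^2=b^2$. Hence
Lemma~\ref{LJ} shows that
\begin{equation}\label{Vp}
V_p(X_\bd)\pto\sum_{i<j}(2\theta_i\theta_j)^p,\qquad p\ge3,
\end{equation}
and that $\P(V_2(X_\bd)>3)\to0$.

If $\varphi$ is continuous and vanishes near $0$, then the sum of $\varphi$
over the jumps is a continuous functional on $\dooq$. Thus $V_2(X)\le3$ a.s.
The jumps of absolute value at most $\varepsilon$ contribute at most
$\varepsilon^{p-2}V_2$ to $V_p$. So $V_p(X)$ a.s.\ equals the limit in
\eqref{Vp}, for every $p\ge3$.

Consider the measure which puts mass $x^4$ at $x$ for each jump of size $x$ of
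$X$. It is finite and has compact support, and its moments are $V_4(X)$,
$V_5(X),\dots$. Such a measure is determined by its moments, which proves (ii).
\end{proof}

\section{Distance profile of \GW{} trees}\label{SGW}

Take a \GW{} tree with offspring distribution $\bp=(p_k)$, conditioned to have
$n$ vertices. Label it uniformly at random and forget the ordering. A rooted
tree on $[n]$ with outdegrees $\xi_v$ then has probability proportional to
$\prod_vp_{\xi_v}\xi_v!$. This depends only on the root and the degrees, so
\emph{given its degree sequence $\bd$, the unrooted tree is distributed as
$T_\bd$}.

There are $(n-1)!/\prod_v\xi_v!$ rooted trees with given outdegrees. Hence
$(\xi_v)_{v\le n}$ is an i.i.d.\ sequence with law $\bp$, conditioned on having
sum $n-1$. We have $a_v=\xi_v-1$, except that $a_v=\xi_v-2$ at the root. Thus
\begin{equation}\label{bxi}
\Bigl|b-\Bigl(\sum_v(\xi_v-1)^2\Bigr)^{1/2}\Bigr|\le1 .
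\end{equation}

Theorem~\ref{TD} extends at once to random degree sequences. Suppose that
$b\pto\infty$, $h\pto\infty$ and $(b/B_n,\theta(\bd))\dto(\beta,\theta)$ in
$(0,\infty)\times\Theta$, for some constants $B_n$. By Skorokhod's
representation theorem we may assume that these limits hold a.s. Applying
Theorem~\ref{TD} conditionally on $\bd$, we obtain
\begin{equation}\label{mix}
\Bigl(\frac{\gL_n(xn/B_n)}{nB_n},\
\frac{\Delta\gL_n(1+\floor{xn/B_n})}{B_n^2}\Bigr)
\dto\bigl(\beta\gL_\theta(\beta x),\ \beta^2\gL'_\theta(\beta x)\bigr).
\end{equation}

In the situations of Theorems~\ref{T1} and~\ref{TS}, with $B_n=n^{1/2}$ in the
former, let $S_m$ be a sum of $m$ independent variables with law $\bp$. The
local limit theorem gives $\P(S_n=n-1)\ge C^{-1}/B_n$ and
$\max_j\P(S_{\floor{n/2}}=j)\le C/B_n$. This has the following well-known
consequence.
\begin{quote}
$(*)$ The joint law of any $\lceil n/2\rceil$ of the $\xi_v$ has a density
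bounded by $C$ with respect to the law of an unconditioned i.i.d.\ sequence.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{T1}]
Continuous differentiability follows from \eqref{L0} and Theorem~\ref{TD}(ii).
Apply $(*)$ to each half of the sequence $(\xi_v)$. The law of large numbers and
\eqref{bxi} give $b^2/n\pto\sigma^2$, and $\max_v\xi_v/n^{1/2}\pto0$ because the
variance is finite. Thus \eqref{mix} holds with $B_n=n^{1/2}$, $\beta=\sigma$
and $\theta=0$. By \eqref{L0}, this is \eqref{t0} and \eqref{t1}.

Since $\Delta\gL_n(0)=n-2$, Theorem~\ref{TB} reduces \eqref{t1b} to the bound
$\E b^{2r}\le C_rn^r$. Let $W$ be the size of the largest generation. Then
$\xi_v\le W$ for every $v$, so
\[
\frac1n\sum_v\xi_v^2\le\max\Bigl(1,\frac{W^2}n\Bigr)\cdot
\sum_v\min\Bigl(1,\frac{\xi_v^2}n\Bigr).
\]
All moments of $W/n^{1/2}$ are bounded \cite[Corollary 1.3]{ADJ}. For
unconditioned variables,
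\[
\E\exp\Bigl(\sum_{v\le n}\min(1,\xi_v^2/n)\Bigr)
\le\bigl(1+2\E\xi_1^2/n\bigr)^n\le C.
\]
By $(*)$, applied to each half, the last sum has bounded moments of all orders
under the conditioning too. The Cauchy--Schwarz inequality and \eqref{bxi}
complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TS}]
We use classical facts on domains of attraction \cite[Chapter XVII]{Feller}.
First, $B_n\to\infty$ and $B_n=o(n)$. Next, consider $\lceil n/2\rceil$ or
$\floor{n/2}$ unconditioned variables $\xi_v$.
\begin{itemize}
\item If $\alpha=2$, then $B_n^{-2}\sum(\xi_v-1)^2\pto1$ and
$\max\xi_v/B_n\pto0$.
\item If $\alpha<2$, then $B_n^{-2}\sum(\xi_v-1)^2$ converges in distribution
to a positive $\alpha/2$-stable variable. For each fixed $i$, the $i$th largest
of the $\xi_v/B_n$ converges in distribution to a positive variable.
\end{itemize}
By $(*)$ and \eqref{bxi}, $(b/B_n,\theta(\bd))$ is tight in
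$(0,\infty)\times\Theta$. Every subsequential limit $(\beta,\theta)$ a.s.\ has
$\theta=0$ if $\alpha=2$, and $\theta_i>0$ for all $i$ if $\alpha<2$. Along such
a subsequence, \eqref{mix} holds.

Duquesne \cite[Theorem 3.1]{Duquesne} proved that the contour process of the
tree, with time rescaled to $[0,1]$ and multiplied by $B_n/n$, converges in
$C[0,1]$ to $H^{\mathrm{exc}}$. The contour traverses each edge twice, and the
distance distribution of the tree coded by $g$ depends continuously on $g$.
Hence $n^{-2}\sum_{u,v}\delta_{\ddd(u,v)B_n/n}$ converges in distribution to
the distance distribution of the stable tree (compare \cite[Lemma 10.1]{BJ}).

That random measure is therefore distributed as
$\beta\gL_\theta(\beta x)\dd x$. As in Section~\ref{SD}, this determines the
law of the limit in \eqref{mix}, and \eqref{ts} follows. The statements on
jumps follow from Theorem~\ref{TD}(ii).
\end{proof}

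No regularity of the offspring distribution is needed if we normalize by the
random quantities in \eqref{bh}.

\begin{corollary}\label{Ccrit}
Let $\bp$ be any offspring distribution with mean $1$ and $p_1<1$, and let
$\bd$ be the degree sequence of the conditioned \GW{} tree. Then
$(Y_\bd,X_\bd)$ is tight in $\cooq\times\dooq$. Along any subsequence on which
$\theta(\bd)\dto\theta$, it converges in distribution to
$(\gL_\theta,\gL'_\theta)$, where $\theta$ may be random.
\end{corollary}

\begin{proof}
For every $k$, the proportion of vertices with outdegree $k$ tends to $p_k$ in
probability \cite[Theorem 7.11]{Janson}. Since $p_0>0$, the number of leaves
tends to infinity in probability. Since $\sum_kkp_k=1$ and the outdegrees have
sum $n-1$, we also get $\max_vd_v/n\pto0$. Apply Theorem~\ref{TD} conditionally
on $\bd$, and use the compactness of $\Theta$.
\end{proof}

\section{\Holder{} continuity}\label{SH}

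In this section $X:=\gL_0'$, so that $\GLX'(x)=4X(2x)$ by \eqref{L0}. For an
interval $I=(s,t]\subset[0,\infty)$, write $X(I):=X(t)-X(s)$. The increments of
$X$ satisfy an approximate Wick formula.

\begin{lemma}\label{LWick}
Let $I_1,\dots,I_p$ be intervals of length at most $\delta\le1$. Then
\begin{equation}\label{wick}
\E\prod_{i=1}^pX(I_i)=\sum_{\pi}\E\prod_{\{i,j\}\in\pi}2\nu_0(I_i\cap I_j)
+O\bigl(\delta^{(p+1)/2}\bigr),
\end{equation}
where $\pi$ ranges over the partitions of $[p]$ into pairs, and the implicit
constant depends only on $p$.
\end{lemma}

\begin{proof}
Let $n$ be even, and let $\bd$ have all degrees equal to $1$ or $3$. Then
$a_v=\pm1$, $b=h=n^{1/2}$ and $\rho=n^{-1/2}$. By Theorem~\ref{TD}, $X_\bd\dto X$
with $X$ continuous. With Theorem~\ref{TB}, this shows that the left-hand side
of \eqref{wick} is the limit of
\begin{equation}\label{wick1}
n^{-p}\E\sum_{\bu\in[n]^{2p}}a_{u_1}\cdots a_{u_{2p}}
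\prod_{i=1}^p\mathbf 1\{\ddd(u_{2i-1},u_{2i})\in hI_i\}.
\end{equation}
Given the shape $\tau$ of $T[\bu]$, let $H$ be the multigraph on the marked
vertices whose $i$th edge joins the marks $2i-1$ and $2i$. For the terms that
contribute, $H$ has no loops. We distinguish three cases.

\emph{Case 1: every component of $H$ is a double edge.} Then
$a_{u_1}\cdots a_{u_{2p}}=1$, and $H$ defines a partition $\pi$ of $[p]$ into
pairs. In each pair, the second edge has two possible orientations relative to
the first. These terms therefore contribute
\[
\sum_\pi\E\prod_{\{i,j\}\in\pi}2\nu_\bd(I_i\cap I_j)+O(n^{-1}).
\]
Since $\nu_0$ has no atoms, Lemma~\ref{LW} shows that this tends to the sum in
\eqref{wick}.

\emph{Case 2: other shapes with $\kappa(\tau)\ge1$.} By Lemma~\ref{LR} with
$r=0$, these contribute $O(\rho)=o(1)$.

\emph{Case 3: other shapes with $\kappa(\tau)=0$.} Now every marked vertex is
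either a leaf with one or two marks, or a vertex of degree $2$ with one mark.
Hence $H$ is a disjoint union of paths and cycles. Suppose that
$\sum_i\gamma_i\lambda_i=0$ identically.
\begin{itemize}
\item If an end of the $i$th path is the only mark at a leaf, then no other
path uses the edge at that leaf, so $\gamma_i=0$.
\item If it is the mark at a vertex of degree $2$, then the $i$th path uses
exactly one of the two incident edges, while every other path uses both or
neither. Again $\gamma_i=0$.
\item If the $i$th and $j$th paths end at the same leaf, then
$\gamma_i+\gamma_j=0$.
\end{itemize}
Thus $\gamma$ vanishes on the path components of $H$, and is determined on each
cycle by one of its values. There are at most $(p-1)/2$ cycles, because we are
not in Case 1. So the forms $\lambda_i$ have rank at least $(p+1)/2$. Each
$hI_i$ contains at most $\delta h+1$ integers, and Lemma~\ref{LR} shows that
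these shapes contribute $O\bigl((\delta+1/h)^{(p+1)/2}\bigr)$ to
\eqref{wick1}.

Letting $n\to\infty$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH}]
By Theorem~\ref{TD}(ii), $\GLX'(0)=4X(0)=4$.

By \cite[Section 2.3]{BJ}, $\GLX$ is an average of functions that are each
distributed as the local time of $\be$. By Jeulin's identity (see \cite{AMP}),
the maximum of this local time is distributed as $2\max\be$, which has a
sub-Gaussian tail. Jensen's inequality thus gives
\begin{equation}\label{subg}
\E\bigl(\sup\gL_0\bigr)^k\le(Ck)^{k/2},\qquad k\ge1 .
\end{equation}
Since $\nu_0(I)\le|I|\sup\gL_0$, Lemma~\ref{LWick} implies
\begin{equation}\label{kol}
\E X(I)^{p}\le C_p|I|^{p/2}\qquad\text{for even $p$ and }|I|\le1 .
\end{equation}
By Kolmogorov's criterion, $X$ is locally \Holder{} continuous of every order
less than $1/2$. As $X$ has compact support, the same holds globally.

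Fix $x>0$ and put $Z_\delta(t):=\delta^{-1/2}(X(x+\delta t)-X(x))$ for
$t\in[0,1]$. These processes are tight in $C[0,1]$ by \eqref{kol}.
Lemma~\ref{LWick}, the continuity of $\gL_0$ and dominated convergence give, as
$\delta\searrow0$,
\[
\E\prod_{i=1}^pZ_\delta(t_i)\to
\sum_\pi\E\prod_{\{i,j\}\in\pi}2\gL_0(x)\min(t_i,t_j).
\]
These are the moments of $\sqrt{2\gL_0(x)}\,B$, with $B$ independent of $\gL_0$.
By \eqref{subg}, every linear combination of its values satisfies Carleman's
condition. Hence
\begin{equation}\label{Zd}
Z_\delta\dto\sqrt{2\gL_0(x)}\,B\qquad\text{in }C[0,1].
\end{equation}
This becomes \eqref{th} after the change of scale \eqref{L0}.

Finally, fix $A,K>0$. Let $\mathcal E$ be the event that
$|X(t)-X(s)|\le K|t-s|^{1/2}$ on $[0,A]$, and let $0<x<A$. On $\mathcal E$, and
for small $\delta$, the process $Z_\delta$ satisfies the same inequality on
$[0,1]$. This inequality defines a closed subset of $C[0,1]$, and Brownian
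motion is a.s.\ not \Holder{} continuous of order $1/2$. Thus \eqref{Zd} yields
$\P(\mathcal E)\le\P(\gL_0(x)=0)$. The right-hand side tends to $0$ as
$x\searrow0$, because $\gL_0'(0)=1$. Hence $\P(\mathcal E)=0$ for all $A$ and
$K$.
\end{proof}

\section{Further remarks}\label{Sfurther}

\begin{remark}
The bound \eqref{t1b} removes the extra moment assumptions from two other
results of \cite{BJ}. First, $\gL_n(i)\le n+i\max_k|\Delta\gL_n(k)|$, so
\[
\E\gL_n(i)^r\le C_ri^rn^r,\qquad i\ge1,
\]
for every real $r>0$, assuming only finite variance. This answers
\cite[Problem 14.4]{BJ}.

Secondly, a non-negative function on $\mathbb R$ with integral $1$ and Lipschitz
constant $M$ is bounded by $M^{1/2}$. So all \Holder{} seminorms of order at
most $1$ of $n^{-3/2}\gL_n(xn^{1/2})$ have bounded moments. This answers
\cite[Problem 15.18]{BJ}.
\end{remark}

\begin{remark}
The convergence \eqref{t1} also holds for the unrooted simply generated trees
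of \cite[Section 11]{BJ}, under the assumptions made there. The probability of
such a tree depends only on its degrees, and $(d_v-1)_{v\le n}$ is an i.i.d.\
sequence with mean $1$ and variance $\sigma^2$, conditioned on having sum $n-2$.
The first paragraph of the proof of Theorem~\ref{T1} then applies without
change.
\end{remark}

\begin{example}
Let $\theta=(1,0,0,\dots)$, so that a single vertex accounts for almost all of
$b^2$. All segments in the ICRT are then glued at one point, and the points
$y_j$ are at independent standard exponential distances from it. Hence the
limit is deterministic: $\gL_\theta(x)=xe^{-x}$.
\end{example}

We have not determined how the constants $C_r$ in Theorem~\ref{TB} grow with
$r$. Since $\Delta\gL$ is a quadratic form in the $a_v$, the following is a
natural guess.

\begin{problem}
Are there absolute constants $c,C>0$ such that
\[
\P\Bigl(\max_{k\ge1}|\Delta\gL_\bd(k)|>yb^2\Bigr)\le Ce^{-cy}
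\]
for all degree sequences $\bd$ and all $y>0$?
\end{problem}

\end{document}
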